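\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\KH}{\mathsf{KH}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\ev}{ev}

\title{Injective and universal flows of topological groups}
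\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the topological groups $G$ for which the category of compact Hausdorff $G$-spaces has enough injectives. This happens if and only if the category has one non-trivial injective, if and only if it is dually equivalent to a variety of infinitary algebras, if and only if $G$ satisfies a covering condition that we call local compressibility. For second countable $G$, the same condition characterises the existence of a compact metrisable $G$-space containing all compact metrisable $G$-spaces; when it fails, the least weight of a compact $G$-space containing them all is the dominating number. The condition holds for all locally compact groups and for some Polish groups that are not locally compact. It fails for the infinite symmetric group, the unitary group, and infinite-dimensional Banach spaces.
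\end{abstract}

\keywords{Topological group, flow, injective object, equivariant extension, universal $G$-space, infinitary variety, dominating number}
\subjclass[2020]{Primary: 54H15. Secondary: 22A05, 37B05, 54C55, 18C05, 03E17}

\maketitle
\tableofcontents

\section*{Introduction}

Two classical theorems single out the unit interval in the category $\KH$ of compact Hausdorff spaces. By Tietze's theorem, $[0,1]$ is injective. By Tychonoff's, every compact Hausdorff space of weight $\tau$ embeds in $[0,1]^\tau$. Together they underlie Duskin's result that $\KH^\op$ is equivalent to a variety of infinitary algebras \cite{Duskin}.

Now fix a topological group $G$, and let $\KH_G$ be the category of \emph{flows}, i.e., compact Hausdorff spaces with a continuous action of $G$. If $G$ is compact, Gleason's averaging argument \cite{Gleason} shows that the unit balls of finite-dimensional orthogonal representations are injective. Injective flows of non-compact groups were studied by de Vries \cite{deVries}. For locally compact groups, functions can still be extended from subflows with control on their oscillation along orbits; see Zucker \cite[Sec.~5]{Zucker}. As for Tychonoff's theorem, Antonyan and de Vries \cite{AdV} proved that if $G$ is locally compact and $\sigma$-compact, and $\tau$ is at least the weight of $G$, then some flow of weight $\tau$ contains all flows of weight $\tau$.

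Without local compactness, the known embedding theorems each give up something. For Polish $G$, Megrelishvili embeds every metrisable flow in the Hilbert cube, but the action on the cube depends on the flow (see \cite[Sec.~4.2]{Megrelishvili}). Becker and Kechris \cite[Sec.~2.6]{BK} use a single metrisable flow, but the embeddings are only Borel. Hjorth \cite{Hjorth} obtains continuous embeddings, but in a Polish $G$-space that need not be compact. For any $G$, Vlasov \cite{Vlasov} constructs a flow $B$ such that every flow of weight $\tau$ embeds in $B^\tau$, but the weight of $B^\tau$ may exceed $\tau$. To our knowledge, the two basic problems have remained open:
\begin{enumerate}
\item For which groups does every flow embed in an injective flow?
\item For which Polish groups does some metrisable flow contain all metrisable flows?
\end{enumerate}

We solve both, and the answer is the same. Call $G$ \emph{locally compressible} if for every identity neighbourhood $W$ there is an identity neighbourhood $V$ such that, for every identity neighbourhood $U$,
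\[
V\subseteq F^{-1}UK\qquad\text{for some finite sets }F\subseteq W\text{ and }K\subseteq G.
\]
With $F=\{e\}$ this is local precompactness. The new condition is strictly weaker, even for Polish groups (Example~\ref{e:PL}).

Our main result, Theorem~\ref{t:main}, is a dichotomy valid for all topological groups. If $G$ is locally compressible, then $\KH_G$ has enough injectives and $\KH_G^\op$ is equivalent to a variety. Otherwise, every injective flow is a single point. Theorem~\ref{t:universal} gives the corresponding form of Tychonoff's theorem. For metrisable $G$ and $\tau$ at least the weight of $G$, a universal flow of weight $\tau$ exists precisely when $G$ is locally compressible or $\tau\geq\dom$, where $\dom$ is the dominating number. For the infinite symmetric group, for instance, there is no universal metrisable flow, and the existence of a universal flow of weight $\aleph_1$ is independent of ZFC.

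The r\^ole of $[0,1]$ is played at first by the flows $L_N$ of functions $G\to[0,1]$ that are Lipschitz for a pseudonorm $N$. For locally compressible $G$, we replace integration by averages of lattice polynomials in the translates of a function. This produces approximate extensions, and a forced-limit operation makes them exact. The outcome is that maps into $L_N$ extend to maps into a larger flow $L_{N'}$, where $N'$ depends only on $N$. To remove the passage from $N$ to $N'$, we factor the inclusion $L_N\to L_{N'}$ through a chain of such flows indexed by the dyadic rationals. The Lipschitz paths along this chain form an injective flow, because extending a path costs only an arbitrarily short delay.

The negative results come from Ramsey's theorem. If $G$ is not locally compressible, then two functions that differ only on a small set can be approximately carried to one another, inside a larger flow, by a group element close to the identity.

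As a further application, we show in Theorem~\ref{t:fubini} that local compressibility also characterises the groups all of whose flows have Zucker's Fubini property for ultracopowers \cite{Zucker}.

\section{Preliminaries on flows and Lipschitz cubes}

Throughout, $\N=\{1,2,\dots\}$ and $G$ is a Hausdorff topological group with identity $e$. A \emph{neighbourhood} is a neighbourhood of $e$ in $G$. The weight $w(X)$ of a space is taken to be an infinite cardinal, and $\norm{\cdot}$ is the supremum norm.

A \emph{$G$-map} is a continuous equivariant map, an \emph{embedding} of flows is a one-to-one $G$-map, and a \emph{subflow} is a closed invariant subset, possibly empty. A flow $Y$ is \emph{injective} if, for every subflow $Z$ of a flow $X$, every $G$-map $Z\to Y$ extends to a $G$-map $X\to Y$. Products of injective flows are injective. Taking $Z$ empty and $X$ a point shows that an injective flow has a fixed point.

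A \emph{pseudonorm} is a bounded continuous function $N\colon G\to[0,\infty)$ with $N(e)=0$, $N(g^{-1})=N(g)$ and $N(gh)\leq N(g)+N(h)$. It defines the right-invariant pseudometric $d_N(g,h)=N(gh^{-1})$. The supremum of a uniformly bounded family of pseudonorms that is equicontinuous at $e$ is again a pseudonorm. For every neighbourhood $U$, the Birkhoff--Kakutani construction \cite[Sec.~3.3]{AT} gives a pseudonorm $P_U\leq1$ that equals $1$ outside $U$; we fix one.

If $X$ is a flow and $\varphi\colon X\to\R$ is continuous, then
\[
N_\varphi(g)=\sup_{x\in X}|\varphi(gx)-\varphi(x)|
\]
is a pseudonorm, by compactness of $X$. We call $\varphi$ \emph{$N$-Lipschitz} if it is continuous and $N_\varphi\leq N$. Note that
\begin{equation}\label{eq:perturb}
N_\varphi\leq N_\psi+2\norm{\varphi-\psi}.
\end{equation}
This formalism and the following flows are standard; compare \cite{Hjorth,Zucker}.

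\begin{definition}[Lipschitz cube]
For a pseudonorm $N$, the \emph{cube} $L_N$ is the set
\[
\{f\colon G\to[0,1]\mid |f(g)-f(h)|\leq d_N(g,h)\text{ for all }g,h\in G\},
\]
with the topology of pointwise convergence and the action $(gf)(h)=f(hg)$. We write $\ev(f)=f(e)$.
\end{definition}

Each cube is convex and has the constant function $0$ as a fixed point. If $N\leq M$, then $L_N\subseteq L_M$.

\begin{lemma}\label{l:cube}
The cube $L_N$ is a flow of weight at most $w(G)$. For every flow $X$, the assignment $\theta\mapsto{\ev}\circ\theta$ is a bijection from the $G$-maps $X\to L_N$ to the $N$-Lipschitz functions $X\to[0,1]$. Every flow embeds in a product of cubes.
\end{lemma}
\begin{proof}
The set $L_N$ is closed in $[0,1]^G$, and it is invariant because $d_N$ is right-invariant. The action is continuous since
\[
|f(hg)-f_0(hg_0)|\leq d_N(hg,hg_0)+|f(hg_0)-f_0(hg_0)|.
\]
Restriction to a dense subset of $G$ is one-to-one on $L_N$, which bounds the weight. The inverse of $\theta\mapsto{\ev}\circ\theta$ is $\varphi\mapsto\widehat\varphi$, where $\widehat\varphi(x)(g)=\varphi(gx)$. Finally, the maps $\widehat\varphi\colon X\to L_{N_\varphi}$, for continuous $\varphi\colon X\to[0,1]$, separate points.
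\end{proof}

A map from a cube to a cube, or to $[0,1]$, is \emph{short} if it is continuous and is also non-expansive for the supremum metrics. Since $G$ acts on cubes by isometries, $\widehat\varphi$ is short whenever $\varphi$ is.

For $\delta>0$ and $s,t\in[0,1]$, let
\[
c_\delta(s,t)=\bigl(t\vee(s-\delta)\bigr)\wedge(s+\delta).
\]
This is the point of $[s-\delta,s+\delta]$ nearest to $t$. It lies between $s$ and $t$.

\begin{lemma}\label{l:clip}
The function $c_\delta\colon[0,1]^2\to[0,1]$ has the following properties.
\begin{enumerate}
\item $|c_\delta(s,t)-s|\leq\delta$, and $c_\delta(s,t)=t$ whenever $|s-t|\leq\delta$.
\item It is non-expansive for the supremum metric. Hence, applied pointwise, it defines a $G$-map $L_N\times L_N\to L_N$ for every $N$.
\item If $|s-y|\leq\eps+\delta$ and $|t-y|\leq\eps$, then $|c_\delta(s,t)-y|\leq\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
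Item (1) is clear, and (2) holds because $\vee$, $\wedge$ and translations are non-expansive. In (3) there is nothing to prove if $|s-t|\leq\delta$. If $t>s+\delta$, then $y-\eps\leq s+\delta=c_\delta(s,t)<t\leq y+\eps$. The case $t<s-\delta$ is symmetric.
\end{proof}

The next operation corrects a sequence term by term so that it converges, and leaves rapidly convergent sequences alone. It is the forced limit of Ben Yaacov and Usvyatsov \cite{BU}. Operations of this kind are used to axiomatise metric completeness by Hofmann, Neves and Nora \cite{HNN} and by Abbadini, Marra and Spada \cite[Secs.~3 and~4]{AMS}.

\begin{definition}[Forced limit]\label{d:forced}
For $t=(t_n)\in[0,1]^\N$, set
\[
\rho_1(t)=t_1,\qquad\rho_{n+1}(t)=c_{2^{-n}}(\rho_n(t),t_{n+1}),\qquad\gamma(t)=\lim_n\rho_n(t).
\]
\end{definition}

By Lemma~\ref{l:clip}, $\rho_n$ is a non-expansive function of $t_1,\dots,t_n$, the limit exists, and $\norm{\gamma-\rho_n}\leq2^{1-n}$. Thus $\gamma$ is non-expansive, and continuous for the product topology. If $|t_{n+1}-t_n|\leq2^{-n}$ for all $n$, then $\gamma(t)=\lim_nt_n$.

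\section{Locally compressible groups}

Recall that $G$ is \emph{locally precompact} if some neighbourhood is covered by finitely many right translates of each neighbourhood.

\begin{definition}[Locally compressible group]\label{d:compressible}
The group $G$ is \emph{locally compressible} if for every neighbourhood $W$ there is a neighbourhood $V$ with the following property: for every neighbourhood $U$ there are finite sets $F\subseteq W$ and $K\subseteq G$ such that $V\subseteq F^{-1}UK$.
\end{definition}

\begin{proposition}\label{p:SIN}
Every locally precompact group is locally compressible. The converse holds if there is a neighbourhood $W$ such that $\bigcap_{b\in W}bUb^{-1}$ is a neighbourhood whenever $U$ is one. In particular, it holds for groups with an open Abelian subgroup.
\end{proposition}
\begin{proof}
For the first claim, take $F=\{e\}$. For the second, choose $V$ for $W$ as in Definition~\ref{d:compressible}. Given $U$, put $U'=\bigcap_{b\in W}bUb^{-1}$. Then $V\subseteq F^{-1}U'K\subseteq UF^{-1}K$ for some finite $F\subseteq W$ and $K\subseteq G$.
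\end{proof}

Thus the additive group of an infinite-dimensional Banach space is not locally compressible.

\begin{example}[The unitary and symmetric groups]
The unitary group of $\ell^2$, with the strong operator topology, is not locally compressible. Let $E_n$ be the span of the first $n$ basis vectors. Any neighbourhood $V$ contains the pointwise stabiliser $H$ of some $E_n$. Let $U$ consist of the operators that move every unit vector of $E_{n+1}$ by less than $1$, and let $F$ and $K$ be finite. For each $k\in K$, pick a unit vector $\xi_k\in k^{-1}E_{n+1}$ orthogonal to $E_n$. Some $g\in H$ makes every $g\xi_k$ orthogonal to $b^{-1}E_{n+1}$ for all $b\in F$. Then $bgk^{-1}$ moves $k\xi_k\in E_{n+1}$ by $\sqrt2$, so $g\in V\setminus F^{-1}UK$. The same argument, with basis vectors $\xi_k$, applies to the symmetric group $S_\infty$.
\end{example}

\begin{example}[A locally compressible Polish group that is not locally compact]\label{e:PL}
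Let $G$ be the group of increasing homeomorphisms of $[0,\infty)$ that are piecewise linear, with rational coefficients and finitely many pieces on each bounded interval. Let $V_n$ be the pointwise stabiliser of $[0,n]$. Since $gV_mg^{-1}\subseteq V_n$ as soon as $g(m)\geq n$, these subgroups form a base at $e$ for a metrisable group topology.

The coset $gV_n$ is determined by $g|_{[0,n]}$, so $V_n$ has countable index and $G$ is separable. If $(g_i)$ is Cauchy for the two-sided uniformity, then both $(g_i)$ and $(g_i^{-1})$ stabilise on each bounded interval, and so $(g_i)$ converges. Hence $G$ is Polish. It is not locally precompact, because $V_{n+1}$ has infinite index in $V_n$.

However, for all $m>n$ there is $b\in V_n$ with $b(n+1)=m$, and then $V_{n+1}=b^{-1}V_mb$. Therefore $G$ is locally compressible.
\end{example}

\begin{remark}
Dropping the requirement $F\subseteq W$ from Definition~\ref{d:compressible} gives the \emph{feebly locally compact} groups studied by Rosendal \cite{Rosendal}, following Solecki \cite{Solecki}. That class is strictly larger. Indeed, let $\mathbb Z$ act by powers of $2$ on an infinite-dimensional Banach space $E$. In $E\rtimes\mathbb Z$, the unit ball of $E$ lies in a conjugate of every neighbourhood, but Proposition~\ref{p:SIN} shows that this group is not locally compressible.
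\end{remark}

\section{Smoothing and extension of functions}

We start with a combinatorial lemma about a right-invariant pseudometric $d$ on $G$. A \emph{pattern} is a finite non-empty family of finite non-empty subsets of $G$. A set $B\subseteq G$ \emph{$\eta$-matches} a pattern $\cT$ if there is $T\in\cT$ each point of which is at distance at most $\eta$ from some point of $B$.

\begin{lemma}\label{l:pattern}
Let $F,A,V\subseteq G$ be non-empty, with $F$ finite, and let $\eta>0$. Suppose that $Fg$ $\eta$-matches the pattern $\cT$ for every $g\in AV$. Then there is a pattern $\cS$ such that:
\begin{enumerate}
\item $Fg$ $\eta$-matches $\cS$ for every $g\in A$;
\item $Sv$ $2\eta$-matches $\cT$ for all $S\in\cS$ and $v\in V$;
\item every point of $\bigcup\cS$ is at distance at most $\eta$ from some point of $FA$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p$ be an ultrafilter on $A$. Let $F_p$ be the set of those $b\in F$ for which there is $k_b\in G$ with $\{g\in A\mid d(bg,k_b)\leq\eta\}\in p$. Fix such elements $k_b$, and put
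\[
S_p=\{k_b\mid b\in F_p\},\qquad A_p=\{g\in A\mid d(bg,k_b)\leq\eta\text{ for all }b\in F_p\}.
\]
Then $A_p\in p$, and the points of $S_p$ are as required in (3).

Let $v\in V$. For every $g\in A$ there are $T\in\cT$ and $\sigma\colon T\to F$ such that $d(\sigma(t)gv,t)\leq\eta$ for all $t\in T$. There are only finitely many pairs $(T,\sigma)$, so one of them works for all $g$ in some $A'\in p$. For $t\in T$ and $g\in A'$, right invariance gives $d(\sigma(t)g,tv^{-1})\leq\eta$. Hence $\sigma(t)\in F_p$. Choosing $g\in A'\cap A_p$, we get
\[
d(k_{\sigma(t)}v,t)\leq d(k_{\sigma(t)},\sigma(t)g)+d(\sigma(t)gv,t)\leq2\eta .
\]
So $S_p$ is non-empty and $S_pv$ $2\eta$-matches $\cT$.

By compactness of the space of ultrafilters on $A$, finitely many sets $A_{p_1},\dots,A_{p_l}$ cover $A$. Take $\cS=\{S_{p_1},\dots,S_{p_l}\}$.
\end{proof}

\emph{From here to the end of Section~\ref{s:injective}, $G$ is locally compressible.} In the next two statements, the point is that $V$ and $N_{W,\eps}$ do not depend on the function being smoothed.

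\begin{lemma}\label{l:step}
For every neighbourhood $W$ and every $\eps\in(0,1)$ there is a neighbourhood $V$ with the following property. For every flow $X$ and continuous $\varphi\colon X\to[0,1]$, there are a finite non-empty set $E\subseteq W$ and a non-expansive function $\mu\colon[0,1]^E\to[0,1]$ with $\min\leq\mu\leq\max$, such that
\[
\psi(x)=\mu\bigl((\varphi(ax))_{a\in E}\bigr)
\]
satisfies $N_\psi\leq\eps$ on $V$.
\end{lemma}
\begin{proof}
Choose a neighbourhood $W_0$ with $W_0^3\subseteq W$, and choose $V_0\subseteq W_0$ for $W_0$ as in Definition~\ref{d:compressible}. Fix an integer $m\geq2/\eps$ and a symmetric neighbourhood $V$ with $V^m\subseteq V_0$. Put $\eta=\eps/4$.

Given $\varphi$, let $M=N_\varphi+P_{W_0}$, $d=d_M$ and $U=\{g\mid M(g)\leq\eta\}$. Then $U\subseteq W_0$. There are finite sets $F\subseteq W_0$ and $K\subseteq G$ with $V^m\subseteq F^{-1}UK$. In other words, $Fg$ $\eta$-matches $\cS_m=\{\{k\}\mid k\in K\}$ for every $g\in V^m$. For $i=m-1,\dots,0$ in turn, apply Lemma~\ref{l:pattern} with $A=V^i$ and $\cT=\cS_{i+1}$ to obtain a pattern $\cS_i$; here $V^0=\{e\}$. The finite set $E=\bigcup_{i<m}\bigcup\cS_i$ is contained in $UFV^m\subseteq W$. Define
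\[
\psi_i(x)=\max_{S\in\cS_i}\min_{a\in S}\varphi(ax)\quad(0\leq i\leq m),\qquad\psi=\frac1m\sum_{i=0}^{m-1}\psi_i .
\]
Then $\psi$ has the required form.

Let $i<m$, $S\in\cS_i$ and $v\in V$, and let $T\in\cS_{i+1}$ witness that $Sv$ $2\eta$-matches $\cS_{i+1}$. Since $|\varphi(gx)-\varphi(g'x)|\leq d(g,g')$ for all $g,g'\in G$, we have
\[
\min_{a\in S}\varphi(avx)\leq\min_{t\in T}\varphi(tx)+2\eta .
\]
Thus $\psi_i(vx)\leq\psi_{i+1}(x)+2\eta$. Summing over $i$,
\[
\psi(vx)-\psi(x)\leq\frac{\psi_m(x)-\psi_0(x)}m+2\eta\leq\eps .
\]
As $V$ is symmetric, $N_\psi\leq\eps$ on $V$.
\end{proof}

\begin{proposition}\label{p:smooth}
For every neighbourhood $W$ and every $\eps\in(0,1)$ there is a pseudonorm $N_{W,\eps}$ with the following property. For every flow $X$ and continuous $\varphi\colon X\to[0,1]$, there is an $N_{W,\eps}$-Lipschitz function $\psi\colon X\to[0,1]$ such that
\[
|\psi(x)-\varphi(x)|\leq\eps+\sup_{a\in W}|\varphi(ax)-\varphi(x)|\qquad(x\in X).
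\]
If $X$ is a cube and $\varphi$ is short, then $\psi$ may be taken to be short.
\end{proposition}
\begin{proof}
Put $\eps_n=2^{-n}\eps$ and $W_0=W$. For $n\geq1$, let $W_n$ be the neighbourhood that Lemma~\ref{l:step} provides for $W_{n-1}$ and $\eps_n$. Let $N_{W,\eps}$ be the supremum of all pseudonorms $N\leq1$ such that $N\leq5\eps_n$ on $W_n$ for every $n\geq1$.

Starting from $\varphi_0=\varphi$, use Lemma~\ref{l:step} to obtain $\varphi_n$ from $\varphi_{n-1}$. Thus $N_{\varphi_n}\leq\eps_n$ on $W_n$, and
\[
|\varphi_n(x)-\varphi_{n-1}(x)|\leq\sup_{a\in W_{n-1}}|\varphi_{n-1}(ax)-\varphi_{n-1}(x)|.
\]
It follows that $\norm{\varphi_{n+1}-\varphi_n}\leq\eps_n$ for $n\geq1$. So $(\varphi_n)$ has a uniform limit $\psi$, with $\norm{\psi-\varphi_n}\leq2\eps_n$. The case $n=1$ gives the desired estimate. By \eqref{eq:perturb}, $N_\psi\leq5\eps_n$ on $W_n$, whence $N_\psi\leq N_{W,\eps}$. Shortness is preserved at each step and in the limit.
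\end{proof}

\begin{definition}[Extendable map]
A short $G$-map $u\colon L_N\to L_{N'}$ is \emph{extendable} if, for every pseudonorm $M\geq N$, it extends to a short $G$-map $L_M\to L_{N'}$.
\end{definition}

\begin{proposition}\label{p:extendable}
For every pseudonorm $N$ there is a pseudonorm $N'\geq N$ such that the inclusion $L_N\to L_{N'}$ is extendable.
\end{proposition}
\begin{proof}
For $n\in\N$, let $W_n=\{g\mid N(g)\leq2^{-n-2}\}$ and $N_n=N_{W_n,2^{-n-2}}$. Let $M\geq N$. Applying Proposition~\ref{p:smooth} to $\ev\colon L_M\to[0,1]$, we get short $N_n$-Lipschitz functions $\psi_n\colon L_M\to[0,1]$ with
\[
|\psi_n(f)-f(e)|\leq2^{-n-1}\qquad(f\in L_N).
\]
The sequence $(\psi_n)$ need not converge outside $L_N$, so we take its forced limit
\[
\psi^M(f)=\gamma(\psi_1(f),\psi_2(f),\dots)\qquad(f\in L_M).
\]
By the observations following Definition~\ref{d:forced}, $\psi^M$ is short and agrees with $\ev$ on $L_N$. By the same observations and \eqref{eq:perturb},
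\[
N_{\psi^M}\leq\max(N_1,\dots,N_n)+2^{2-n}\qquad(n\in\N).
\]
These bounds do not involve $M$. Hence the pseudonorms $N_{\psi^M}\leq1$ are equicontinuous at $e$, and $N'=N\vee\sup_MN_{\psi^M}$ is a pseudonorm. The short $G$-map $L_M\to L_{N'}$ corresponding to $\psi^M$ extends the inclusion of $L_N$.
\end{proof}

\begin{lemma}\label{l:extend}
Let $u\colon L_N\to L_{N'}$ be extendable, let $Z$ be a subflow of a flow $X$, and let $\theta\colon Z\to L_N$ be a $G$-map. Then $u\theta$ extends to a $G$-map $X\to L_{N'}$.
\end{lemma}
\begin{proof}
By Tietze's theorem, ${\ev}\circ\theta$ has a continuous extension $\varphi\colon X\to[0,1]$. With $M=N\vee N_\varphi$, the map $\widehat\varphi\colon X\to L_M$ extends $\theta$. Compose it with an extension of $u$ to $L_M$.
\end{proof}

\begin{corollary}\label{c:tietze}
For every pseudonorm $N$ there is a pseudonorm $N'$ such that, for every subflow $Z$ of a flow $X$, every $N$-Lipschitz function $Z\to[0,1]$ extends to an $N'$-Lipschitz function $X\to[0,1]$.
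\end{corollary}
\begin{proof}
Combine Proposition~\ref{p:extendable} with Lemmas~\ref{l:cube} and~\ref{l:extend}.
\end{proof}

\section{Injective flows of paths}\label{s:injective}

We now embed each cube in an injective flow.

\begin{lemma}\label{l:factor}
Every extendable map is the composite of two extendable maps.
\end{lemma}
\begin{proof}
Let $u\colon L_N\to L_{N'}$ be extendable. By Proposition~\ref{p:extendable}, there are extendable inclusions $L_N\to L_{N_1}\to L_{N_2}$. Extend $u$ to a short $G$-map $\widetilde u\colon L_{N_2}\to L_{N'}$. The restriction of $\widetilde u$ to $L_{N_1}$ is extendable, being an extendable map followed by a short $G$-map. Its composite with $L_N\to L_{N_1}$ is $u$.
\end{proof}

Fix a pseudonorm $N$, and let $D$ be the set of dyadic rationals in $[0,1]$. Let $C_0=L_N$, and let $j_{0,1}\colon C_0\to C_1$ be an extendable inclusion of cubes. Use Lemma~\ref{l:factor} to factor $j_{0,1}$ through a cube $C_{1/2}$. Then factor the two resulting maps through cubes $C_{1/4}$ and $C_{3/4}$, and so on. Taking composites, we obtain cubes $C_r$ for $r\in D$ and short $G$-maps $j_{r,s}\colon C_r\to C_s$ for $r\leq s$, such that
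\[
j_{r,r}=\mathrm{id},\qquad j_{s,t}\,j_{r,s}=j_{r,t}.
\]
Moreover, $j_{r,s}$ is extendable whenever $r<s$ are consecutive multiples of some $2^{-p}$.

\begin{definition}[Path flow]
We set
\[
Y_N=\Bigl\{y\in\prod_{r\in D}C_r\Bigm|y_0=0\text{ and }\norm{y_s-j_{r,s}y_r}\leq s-r\text{ for all }r\leq s\Bigr\}.
\]
For $y,y'\in Y_N$, we write $\norm{y-y'}=\sup_r\norm{y_r-y'_r}$.
\end{definition}

The defining conditions are closed and invariant, so $Y_N$ is a flow of weight at most $w(G)$. Since the maps $j_{0,s}$ are short,
\[
\iota(f)=\bigl(j_{0,r}(rf)\bigr)_{r\in D}
\]
defines a $G$-map $\iota\colon L_N\to Y_N$; here $rf$ is the scalar multiple of $f$. It is an embedding, because $\iota(f)_1=f$.

In what follows, operations on maps and inequalities between them are understood pointwise.

\begin{lemma}\label{l:improve}
Let $Z$ be a subflow of a flow $X$, and let $\delta>0$. Let $\theta\colon Z\to Y_N$ and $\alpha\colon X\to Y_N$ be $G$-maps with $\norm{\alpha-\theta}\leq\delta$ on $Z$. For every $h=2^{-p}$, with $p\in\N$, there is a $G$-map $\alpha'\colon X\to Y_N$ such that
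\[
\norm{\alpha'-\theta}\leq3h\text{ on }Z,\qquad\norm{\alpha'-\alpha}\leq\delta+3h\text{ on }X.
\]
\end{lemma}
\begin{proof}
For $0\leq k\leq2^p$, write $\theta_{(k)}$ and $\alpha_{(k)}$ for the components of $\theta$ and $\alpha$ at time $kh$. For $k<2^p$, write $j_k=j_{kh,(k+1)h}$. Define the delayed components by
\[
\theta^-_0=0,\quad\theta^-_{k+1}=j_k\theta_{(k)},\qquad\alpha^-_0=0,\quad\alpha^-_{k+1}=j_k\alpha_{(k)} .
\]
Then $\norm{\theta^-_k-\theta_{(k)}}\leq h$ and $\norm{\alpha^-_k-\alpha_{(k)}}\leq h$. On $Z$, we also have $\norm{\alpha^-_k-\theta^-_k}\leq\delta$.

By Lemma~\ref{l:extend}, for $k\geq1$ the map $\theta^-_k$ extends to a $G$-map $\xi_k\colon X\to C_{kh}$. Put $\zeta_k=c_\delta(\alpha^-_k,\xi_k)$. By Lemma~\ref{l:clip}(1), $\zeta_k$ still extends $\theta^-_k$, and $\norm{\zeta_k-\alpha^-_k}\leq\delta$ on $X$. Define $G$-maps $\omega^-_k,\omega_k\colon X\to C_{kh}$ recursively:
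\[
\omega^-_0=\omega_0=0,\qquad\omega^-_{k+1}=j_k\omega_k,\qquad\omega_{k+1}=c_h(\omega^-_{k+1},\zeta_{k+1}).
\]
Clearly $\norm{\omega_k-\omega^-_k}\leq h$. We claim that
\begin{equation}\label{eq:track}
\omega_k=\theta^-_k\text{ on }Z,\qquad\norm{\omega_k-\alpha^-_k}\leq\delta\text{ on }X.
\end{equation}
This holds for $k=0$. Suppose it holds for $k$. On $Z$,
\[
\norm{\omega^-_{k+1}-\zeta_{k+1}}=\norm{j_k\theta^-_k-j_k\theta_{(k)}}\leq h,
\]
so $\omega_{k+1}=\zeta_{k+1}=\theta^-_{k+1}$ there. On $X$,
\[
\norm{\omega^-_{k+1}-\alpha^-_{k+1}}\leq\norm{\omega_k-\alpha_{(k)}}\leq\delta+h,
\]
so $\norm{\omega_{k+1}-\alpha^-_{k+1}}\leq\delta$ by Lemma~\ref{l:clip}(3). This proves \eqref{eq:track}.

We now interpolate. For $r=(k+t)h\in D$, with $0\leq k<2^p$ and $0\leq t\leq1$, set
\[
\alpha'_r=j_{kh,r}\bigl((1-t)\omega^-_k+t\omega_k\bigr).
\]
The two definitions available at an interior point $r=kh$ both give $\omega^-_k$, and $\alpha'_0=0$. For $r\leq s$ in the same interval $[kh,(k+1)h]$, the bound $\norm{\omega_k-\omega^-_k}\leq h$ and the shortness of $j_{kh,s}$ give $\norm{\alpha'_s-j_{r,s}\alpha'_r}\leq s-r$. The triangle inequality and shortness extend this to all $r\leq s$. So $\alpha'=(\alpha'_r)_{r\in D}$ is a $G$-map into $Y_N$.

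Finally, for $y\in Y_N$ and $r\in D\cap[kh,(k+1)h]$,
\[
\norm{\alpha'_r-y_r}\leq\norm{\alpha'_r-j_{kh,r}y_{kh}}+h\leq\norm{\omega_k-y_{kh}}+2h .
\]
Take for $y$ the values of $\theta$ and of $\alpha$. Together with \eqref{eq:track}, this yields the two estimates.
\end{proof}

\begin{theorem}\label{t:injective}
If $G$ is locally compressible, then every cube $L_N$ embeds in an injective flow of weight at most $w(G)$, namely $Y_N$.
\end{theorem}
\begin{proof}
Let $Z$ be a subflow of $X$ and $\theta\colon Z\to Y_N$ a $G$-map. Let $\alpha^0\colon X\to Y_N$ be constant at the fixed point $\iota(0)$, so that $\norm{\alpha^0-\theta}\leq1$ on $Z$. Applying Lemma~\ref{l:improve} repeatedly, with $\delta=2^{-n}$ and $h=2^{-n-3}$, we obtain $G$-maps $\alpha^n\colon X\to Y_N$ such that
\[
\norm{\alpha^n-\theta}\leq2^{-n}\text{ on }Z,\qquad\norm{\alpha^{n+1}-\alpha^n}\leq2^{1-n}\text{ on }X.
\]
These maps converge uniformly to a $G$-map $X\to Y_N$ that extends $\theta$.
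\end{proof}

\section{Without local compressibility, injective flows are trivial}\label{s:negative}

\emph{In this section, $G$ is not locally compressible.} We may therefore fix a neighbourhood $W$, and assign to each neighbourhood $V$ a neighbourhood $V^*$, so that
\begin{equation}\label{eq:fail}
V\not\subseteq F^{-1}V^*K\qquad\text{for all finite }F\subseteq W\text{ and }K\subseteq G.
\end{equation}

\begin{lemma}\label{l:move}
Let $a\in G$, let $V$ be a neighbourhood, and let $\lambda>0$. For $i$ in a set $I$, let $N_i$ and $M_i$ be pseudonorms such that $M_i\geq6N_i$, and $M_i\geq\lambda$ outside $V^*$. Let $f,f'\in\prod_iL_{N_i}$ be such that, for every $i$,
\[
f_i=f'_i\text{ outside }Wa,\qquad\norm{f_i-f'_i}\leq\lambda/4.
\]
Then every continuous function $\varphi\colon\prod_iL_{M_i}\to\R$ satisfies
\[
|\varphi(f)-\varphi(f')|\leq2\sup_{v\in V}N_\varphi(a^{-1}va).
\]
\end{lemma}
\begin{proof}
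Write $d_i=d_{M_i}$. Fix finite sets $I_0\subseteq I$ and $E\subseteq G$, and put $F=W\cap Ea^{-1}$. By \eqref{eq:fail}, we can choose $v_1,v_2,\ldots\in V$ with $v_q\notin F^{-1}V^*Fv_p$ whenever $p<q$. Let $u_p=a^{-1}v_p$. If $b\in E\cap Wa$, then $bu_p=(ba^{-1})v_p$ with $ba^{-1}\in F$. Hence
\begin{equation}\label{eq:separated}
d_i(bu_p,bu_q)\geq\lambda\qquad(i\in I,\ b\in E\cap Wa,\ p<q).
\end{equation}
We claim that there are $p<q$ such that
\begin{equation}\label{eq:compatible}
|f_i(b)-f'_i(c)|\leq d_i(bu_p,cu_q)\qquad(i\in I_0,\ b,c\in E).
\end{equation}

Suppose not, and colour each pair $p<q$ by a triple $(i,b,c)$ for which \eqref{eq:compatible} fails. By Ramsey's theorem, there are $p<q<r$ whose three pairs have the same colour $(i,b,c)$. Put $t=|f_i(b)-f'_i(c)|$. Then
\begin{align*}
d_i(b,c)=d_i(bu_q,cu_q)&\leq d_i(bu_q,cu_r)+d_i(cu_r,bu_p)+d_i(bu_p,cu_q)<3t,\\
d_i(bu_p,bu_q)&\leq d_i(bu_p,cu_r)+d_i(cu_r,bu_q)<2t.
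\end{align*}
The first line gives $|f'_i(b)-f'_i(c)|\leq d_i(b,c)/6<t/2$. Therefore $|f_i(b)-f'_i(b)|>t/2$, which forces $b\in Wa$ and $t<\lambda/2$. The second line now contradicts \eqref{eq:separated}. This proves the claim.

Fix $p<q$ as in \eqref{eq:compatible}. For $i\in I_0$, the assignments $bu_p\mapsto f_i(b)$ and $cu_q\mapsto f'_i(c)$ give a well-defined function on $Eu_p\cup Eu_q$ that is non-expansive for $d_i$. By McShane's extension theorem, followed by truncation to $[0,1]$, it extends to some $x_i\in L_{M_i}$. Put $x_i=0$ for $i\notin I_0$, and let $x=(x_i)_{i\in I}$.

On the coordinates in $I_0\times E$, the point $u_px$ agrees with $f$ and the point $u_qx$ agrees with $f'$. Since $u_qu_p^{-1}=(a^{-1}v_qa)(a^{-1}v_pa)^{-1}$,
\[
|\varphi(u_px)-\varphi(u_qx)|\leq2\sup_{v\in V}N_\varphi(a^{-1}va).
\]
The finite sets $I_0$ and $E$ were arbitrary, so the lemma follows from the continuity of $\varphi$.
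\end{proof}

\begin{theorem}\label{t:trivial}
If $G$ is not locally compressible, then every injective flow has exactly one point.
\end{theorem}
\begin{proof}
Let $Y$ be injective. Embed $Y$ in a product $\Pi=\prod_{i\in I}L_{N_i}$, enlarging the pseudonorms so that $N_i\geq P_W$. By injectivity, there is a $G$-map $R\colon\Pi\to Y$ that is the identity on $Y$. It suffices to show that $\varphi R$ is constant for every continuous $\varphi\colon Y\to\R$.

Suppose first that $f,f'\in\Pi$ agree, in every factor, outside some $Wa$. Let $V$ be any neighbourhood and put $M_i=6N_i+4P_{V^*}$. Extend $R$ to a $G$-map $\widetilde R\colon\prod_iL_{M_i}\to Y$. Since $N_{\varphi\widetilde R}\leq N_\varphi$, Lemma~\ref{l:move} with $\lambda=4$ gives
\[
|\varphi R(f)-\varphi R(f')|\leq2\sup_{v\in V}N_\varphi(a^{-1}va).
\]
Letting $V$ shrink, we get $\varphi R(f)=\varphi R(f')$.

Now let $f\in\Pi$ be arbitrary. For finite $E\subseteq G$, define $f^E\in\Pi$ by
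\[
f^E_i(g)=f_i(g)\wedge\bigwedge_{a\in E}P_W(ga^{-1}).
\]
Adding a point $a$ to $E$ changes $f^E$ only on $Wa$. Hence $\varphi R(f^E)=\varphi R(f)$ for all $E$. Each $f^E_i$ vanishes on $E$, so the net $(f^E)$ converges to $0$. Thus $\varphi R(f)=\varphi R(0)$.
\end{proof}

For later use, we record a version of this argument in which a single cube handles infinitely many scales. Let $\beta=1-P_W\in L_{P_W}$. Then $\beta(e)=1$, and $\beta$ vanishes outside $W$.

\begin{lemma}\label{l:rigid}
Let $(V_n)_{n\in\N}$ be a sequence of neighbourhoods. For $j\in\N$, put
\[
M_j=6P_W+\sum_{n\geq j}2^{-n}P_{V_n^*}.
\]
Let $\varphi\colon L_{M_j}\to\R$ be continuous, and suppose that $N_\varphi\leq4^{-n}$ on $V_n$ for infinitely many $n$. Then $\varphi(\beta)=\varphi(0)$.
\end{lemma}
\begin{proof}
Take such an $n\geq j$. Divide the segment from $0$ to $\beta$ in $L_{P_W}$ into $2^{n+2}$ equal parts. Apply Lemma~\ref{l:move} to the endpoints of each part, with a single factor, $a=e$, $V=V_n$ and $\lambda=2^{-n}$. This gives
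\[
|\varphi(\beta)-\varphi(0)|\leq2^{n+2}\cdot2\cdot4^{-n}=2^{3-n},
\]
and $n$ can be taken arbitrarily large.
\end{proof}

\section{Enough injectives, and duality with a variety}

\begin{lemma}\label{l:cogenerator}
If $G$ is locally compressible, then there is an injective flow $Q$ with $w(Q)\leq w(G)$ such that every flow $X$ embeds in $Q^{w(X)}$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be a base of neighbourhoods of cardinality at most $w(G)$. For $W\in\mathcal B$ and rational $\eps\in(0,1)$, use Theorem~\ref{t:injective} to embed $L_{N_{W,\eps}}$ in an injective flow of weight at most $w(G)$. Let $Q$ be the product of these injective flows. Each of them has a fixed point, so each $L_{N_{W,\eps}}$ embeds in $Q$.

Let $\varphi\colon X\to[0,1]$ be continuous. Given $\eps$, choose $W\in\mathcal B$ on which $N_\varphi\leq\eps$. By Proposition~\ref{p:smooth}, $\varphi$ is within $2\eps$ of an $N_{W,\eps}$-Lipschitz function. Let $\varphi$ range over a point-separating family of cardinality at most $w(X)$, and $\eps$ over the rationals in $(0,1)$. By Lemma~\ref{l:cube}, the approximating functions yield at most $w(X)$ $G$-maps $X\to Q$ that separate points.
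\end{proof}

We use two categorical facts. First, $\KH^\op$ is monadic over $\Set$ \cite{Duskin}, and hence Barr-exact. Second, if a Barr-exact category has a regular projective regular generator $P$ all of whose copowers exist, then $\hom(P,-)$ is monadic \cite[Thm.~4.4.5]{Borceux}.

\begin{lemma}\label{l:exact}
For every $G$, the category $\KH_G^\op$ is Barr-exact, and the regular monomorphisms of $\KH_G$ are the embeddings.
\end{lemma}
\begin{proof}
Limits and finite coproducts of flows are computed as in $\KH$. So are coequalisers. Indeed, the coequaliser in $\KH$ of two $G$-maps into $X$ is the quotient by a closed invariant equivalence relation $\sim$. The induced action is continuous because $G\times X\to G\times X/{\sim}$ is a perfect map, hence a quotient map.

Thus the forgetful functor $\KH_G\to\KH$ preserves finite limits and finite colimits. It also reflects isomorphisms. Such a functor preserves and reflects regular monomorphisms, and the exactness of $\KH^\op$ passes to $\KH_G^\op$. The regular monomorphisms of $\KH$ are the one-to-one maps.
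\end{proof}

\begin{theorem}\label{t:main}
For a topological group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is locally compressible.
\item $\KH_G^\op$ is equivalent to a variety of possibly infinitary algebras.
\item Every flow embeds in an injective flow.
\item Some injective flow has more than one point.
\end{enumerate}
When they hold, the operations in \textup{(2)} can be taken of arity at most $w(G)$.
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). By Lemmas~\ref{l:cogenerator} and~\ref{l:exact}, $Q$ is a regular projective regular generator of the cocomplete Barr-exact category $\KH_G^\op$. So this category is monadic over $\Set$, and the monad sends a set $J$ to the set of $G$-maps $Q^J\to Q$. A continuous real function on $Q^J$ depends on countably many coordinates, and the space $Q$ embeds in $[0,1]^{w(G)}$. Hence each $G$-map $Q^J\to Q$ depends on at most $w(G)$ coordinates. The monad is therefore that of a variety whose operations are the $G$-maps $Q^{w(G)}\to Q$.

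(2)$\Rightarrow$(3). In a variety, every algebra is a regular quotient of a free algebra, and free algebras are regular projective. Apply Lemma~\ref{l:exact}.

(3)$\Rightarrow$(4). Embed a two-point space with the trivial action in an injective flow.

(4)$\Rightarrow$(1). This is Theorem~\ref{t:trivial}.
\end{proof}

\begin{remark}
For second countable $G$, the countable bound on arities cannot be lowered. We argue as in \cite[Sec.~7]{AMS}. Trivial actions give a faithful limit-preserving functor $\KH\to\KH_G$. If $\KH_G^\op$ were equivalent to a finitary variety, we would obtain a faithful functor $\KH^\op\to\Set$ preserving directed colimits. Lieberman, Rosick\'y and Vasey \cite{LRV} proved that there is none.
\end{remark}

\section{Universal flows}

A flow is \emph{$\tau$-universal} if it has weight at most $\tau$ and every flow of weight at most $\tau$ embeds in it. The \emph{dominating number} $\dom$ is the least cardinality of a cofinal subset of $\N^\N$ under the pointwise order. The order of eventual domination gives the same cardinal. One has $\aleph_1\leq\dom\leq2^{\aleph_0}$, and the equality $\dom=\aleph_1$ is independent of ZFC; see \cite{Blass}.

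\begin{theorem}\label{t:universal}
Let $\tau\geq w(G)$.
\begin{enumerate}
\item If $G$ is locally compressible, then there is an injective $\tau$-universal flow.
\item If $G$ is metrisable and not locally compressible, then a $\tau$-universal flow exists if and only if $\tau\geq\dom$. In fact, no flow of weight less than $\dom$ contains copies of all flows of weight at most $w(G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1). Take $Q^\tau$, with $Q$ as in Lemma~\ref{l:cogenerator}.

(2). Let $(B_k)_{k\in\N}$ be a decreasing base of neighbourhoods. Suppose that $\tau\geq\dom$, and let $\mathcal D\subseteq\N^\N$ be pointwise cofinal of cardinality $\dom$. For $s\in\mathcal D$, let $N_s$ be the supremum of all pseudonorms $N\leq1$ such that $N\leq2^{-n}$ on $B_{s(n)}$ for every $n$. Every continuous function from a flow to $[0,1]$ is $N_s$-Lipschitz for some $s\in\mathcal D$. By Lemma~\ref{l:cube}, $\bigl(\prod_{s\in\mathcal D}L_{N_s}\bigr)^\tau$ is $\tau$-universal.

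Conversely, let $Y$ be a flow with $w(Y)<\dom$. Let $\Phi$ be a point-separating family of fewer than $\dom$ continuous real functions on $Y$. For $\varphi\in\Phi$, choose $t_\varphi\in\N^\N$ such that $N_\varphi\leq4^{-n}$ on $B_{t_\varphi(n)}$ for every $n$. Since $|\Phi|<\dom$, there is $s\in\N^\N$ such that, for each $\varphi\in\Phi$, we have $s(n)\geq t_\varphi(n)$ for infinitely many $n$. Form $M_1$ as in Lemma~\ref{l:rigid}, with $V_n=B_{s(n)}$.

Let $\theta\colon L_{M_1}\to Y$ be any $G$-map. Since $N_{\varphi\theta}\leq N_\varphi$, Lemma~\ref{l:rigid} gives $\varphi\theta(\beta)=\varphi\theta(0)$ for all $\varphi\in\Phi$. Hence $\theta(\beta)=\theta(0)$. So the flow $L_{M_1}$, of weight at most $w(G)$, does not embed in $Y$.
\end{proof}

Specialising to $w(G)=\aleph_0$, we obtain the following.

\begin{corollary}
Let $G$ be second countable. The least weight of a flow in which all metrisable flows embed is $\aleph_0$ if $G$ is locally compressible, and $\dom$ otherwise. In the latter case, an $\aleph_1$-universal flow exists if and only if $\dom=\aleph_1$.
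\end{corollary}

The first alternative applies to the group of Example~\ref{e:PL}. The second applies to $S_\infty$, to the unitary group of $\ell^2$, and to every Abelian Polish group that is not locally compact.

\begin{remark}
Theorem~\ref{t:universal} also settles the existence of universal objects among \emph{$G$-Tychonoff spaces}, i.e., invariant subspaces of flows. Indeed, let $X$ be such a space, of weight at most $\tau\geq w(G)$. Its topology is generated by the restrictions of at most $\tau$ continuous $[0,1]$-valued functions on the ambient flow. By Lemma~\ref{l:cube}, $X$ embeds equivariantly in a product of $\tau$ cubes, which is a flow of weight at most $\tau$.
\end{remark}

\section{Iterated ultracopowers}

We recall a construction from \cite[Secs.~4 and~5]{Zucker}. Let $X$ be a flow, and let $C(X)$ be its algebra of continuous real functions. Call a family $(\varphi_i)_{i\in I}$ in $C(X)$ \emph{admissible} if it is uniformly bounded and its members are $N$-Lipschitz for a common $N$. By Gelfand duality, the algebra of admissible families is $C(X_I)$ for a flow $X_I$. For an ultrafilter $\cU$ on $I$, the \emph{ultracopower} $\Sigma_\cU X$ is the subflow of $X_I$ dual to the quotient of this algebra by the seminorm $\lim_\cU\norm{\varphi_i}$.

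Let $\cV$ be an ultrafilter on $J$. Every admissible family indexed by $I\times J$ determines an element of $C(\Sigma_\cU\Sigma_\cV X)$, and this gives an isometric embedding
\begin{equation}\label{eq:fubini}
C(\Sigma_{\cU\otimes\cV}X)\longrightarrow C(\Sigma_\cU\Sigma_\cV X).
\end{equation}
The flow $X$ is \emph{Fubini} if \eqref{eq:fubini} is onto for all $\cU$ and $\cV$. Zucker introduced this property to study weak containment of flows, and established it for all flows of locally compact groups.

\begin{theorem}\label{t:fubini}
Every flow is Fubini if and only if $G$ is locally compressible.
\end{theorem}
\begin{proof}
Suppose that $G$ is locally compressible. An element of $C(\Sigma_\cU\Sigma_\cV X)$ is represented by a uniformly bounded family of $N$-Lipschitz functions $\varphi_i$ on $\Sigma_\cV X$. After an affine rescaling, we may assume that they take values in $[0,1]$. By Corollary~\ref{c:tietze}, each $\varphi_i$ extends to an $N'$-Lipschitz function $X_J\to[0,1]$, that is, to a family $(\varphi_{i,j})_{j\in J}$ of $N'$-Lipschitz functions $X\to[0,1]$. Since $N'$ does not depend on $i$, the family $(\varphi_{i,j})_{(i,j)\in I\times J}$ is admissible. It represents the required preimage.

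Suppose now that $G$ is not locally compressible, and adopt the notation of Section~\ref{s:negative}. Let $I$ be the directed set of all pseudonorms, and let $X=\prod_{M\in I}L_M$. Let $\cU$ be an ultrafilter on $I$ containing every set $\{N\mid N\geq N_0\}$, and let $\cV$ be a non-principal ultrafilter on $\N$.

For $N\in I$, form the pseudonorms $M_j$ of Lemma~\ref{l:rigid} from $V_n=\{g\mid N(g)\leq4^{-n}\}$. Let $\varphi_{N,j}\colon X\to[0,1]$ be the projection to $L_{M_j}$ followed by $\ev$. This function is $M_j$-Lipschitz, and $M_j$ decreases to $6P_W$. Hence $(\varphi_{N,j})_{j\in\N}$ is admissible and defines a $6P_W$-Lipschitz function $\varphi_N$ on $\Sigma_\cV X$. So $(\varphi_N)_{N\in I}$ defines an element $\varphi\in C(\Sigma_\cU\Sigma_\cV X)$.

Let $(\psi_{N,j})$ be any admissible family indexed by $I\times\N$, with common pseudonorm $N_0$. Let $N\geq N_0$ and $j\in\N$. Regard the corresponding factor $L_{M_j}$ as a subflow of $X$ by setting the other coordinates to $0$. By Lemma~\ref{l:rigid}, $\psi_{N,j}$ takes the same value at $0$ and at $\beta$, whereas $\varphi_{N,j}$ takes the values $0$ and $1$. Thus $\norm{\psi_{N,j}-\varphi_{N,j}}\geq\frac12$. It follows that $\varphi$ is at distance at least $\frac12$ from the image of \eqref{eq:fubini}, and $X$ is not Fubini.
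\end{proof}

\end{document}
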